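\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Scattering with no condition at zero energy]{Inverse scattering on the
line for Miura potentials with no condition at zero energy}
\author{Claude}
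\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse scattering problem for one-dimensional Schr\"odinger
operators with potentials $q=u'+u^2$, $u\in L^2(\R)$, assuming only that $u$
becomes integrable once its frequencies near zero are removed. This class
contains the potentials of Hryniv, Mykytyuk and Perry and all integrable
potentials generating nonnegative operators. We characterize the reflection
coefficients and prove that the reflection coefficient, supplemented by one
linear functional of $q$, gives a homeomorphism onto an explicit set. The same
functional restores uniqueness for arbitrary real potentials in $L^1(\R)$, with
any number of bound states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with inverse scattering for the operator
\[
  S=-\frac{d^2}{dx^2}+q(x)
\]
on the line, where the real potential $q$ may be singular and may decay slowly.
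Slow decay makes the scattering coefficients irregular at zero energy, and the
reflection coefficient need no longer determine $q$. We shall show that the
missing information amounts to one real number, and describe exactly the data
that occur.

Our potentials are taken from the range of the Miura map,
\[
  \cM:=\{q=u'+u^2\,:\,u\in L^2(\R)\text{ real-valued}\};
\]
$u$ is called a \emph{Riccati representative} of $q$. We regard $\cM$ as a
subset of the Banach space $\cB$ of real distributions $q=f'+g$ with $f\in L^2$
and $g\in L^1$, normed by $\inf(\|f\|_2+\|g\|_1)$. For $q\in\cM$ the equation
$-y''+qy=z^2y$ has Jost solutions $f_\pm(x,z)\sim e^{\pm izx}$,
$x\to\pm\infty$, when $\Im z>0$. Their boundary values define the transmission
coefficient $t$ and the reflection coefficients $r_\pm=:\cS_\pm(q)$ by
\begin{equation}\label{eq.scat}
  t(k)f_\mp(x,k)=\overline{f_\pm(x,k)}+r_\pm(k)f_\pm(x,k)
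  \qquad\text{for a.e. }k\in\R
\end{equation}
(see \S\ref{ss.jost}). Both $r_\pm$ lie in the set $\cZ$ of measurable functions
with $r(-k)=\overline{r(k)}$, $|r|<1$ a.e., and
\[
  \cE(r):=-\frac1\pi\int_\R\log\bigl(1-|r(k)|^2\bigr)\,dk<\infty .
\]
We use the distance $\|r_1-r_2\|_2+|\cE(r_1)-\cE(r_2)|$ on $\cZ$. The function
$t$ is the outer function with $|t|^2=1-|r_\pm|^2$ and $t(i)>0$, and
$r_-=r_+^\#$, where $r^\#:=-\bar r\,t/\bar t$.

Let $X:=L^1(\R)\cap L^2(\R)$, and let $\widehat X$ be its image under the
Fourier transform. Hryniv, Mykytyuk and Perry~\cite{HMP} considered the set
$\cQ\subset\cM$ of potentials that have a representative $u_+$ integrable at
$+\infty$ and a representative $u_-$ integrable at $-\infty$. It splits into
$\cQ_0$, where $u_+=u_-$, and its complement $\cQ_{>0}$. By~\cite{FHMP}, the
maps $\cS_\pm$ are homeomorphisms of $\cQ_0$, parameterized by real $u\in X$,
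onto
\[
  \cR_0:=\{r\in\widehat X\,:\,r(-k)=\overline{r(k)},\ \|r\|_\infty<1\}.
\]
The main theorem of~\cite{HMP} says that they are homeomorphisms of $\cQ_{>0}$
onto the set $\cR_{>0}$ of those $r\in\cZ\cap\widehat X$ for which $r(0)=-1$ and
$(1-|r(k)|^2)/k^2$ is a strictly positive function in $\widehat X$.

We drop all of these requirements at $k=0$. Let $U=-U$ be an open subset of the
circle $\overline\R=\R\cup\{\infty\}$. A \emph{cut-off} for $U$ is a smooth
function that is constant near $\infty$ and vanishes near
$\overline\R\setminus U$. Denote by $\widehat X(U)$ the space of functions $f$
such that $\chi f\in\widehat X$ for every cut-off $\chi$, with the seminorms
$\|\chi f\|_{\widehat X}$. Put
$\widehat X_*:=\widehat X(\overline\R\setminus\{0\})$ and
\begin{align*}
  \cQ_*&:=\{q\in\cM\,:\,\widehat q(k)/k\in\widehat X_*\},\\
  \cR_*&:=\{r\in\cZ\cap\widehat X_*\,:\,|r(k)|<1\text{ for }k\ne0\}.
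\end{align*}
These sets carry the topologies of $\cM$ and $\cZ$, strengthened by convergence
of $\widehat q/k$, respectively of $r$, in $\widehat X_*$. The class $\cQ_*$
contains $\cQ$ and every $q\in L^1(\R)$ with $S\ge0$.

The additional datum is defined as follows. For $q=f'+g\in\cB$ set
\[
  P_q(x):=-f(x)+\int_x^\infty g,\qquad [q]:=\int_\R g,\qquad
  \tau(q):=\int_\R\frac{P_q(x)}{2\cosh^2x}\,dx .
\]
These do not depend on the decomposition, $P_q'=-q$, and
$\tau(q)=\int q(x)(1+e^{-2x})^{-1}dx$ if $q\in L^1$. For $r\in\cZ$ set
\[
  F(x):=\frac1\pi\int_\R r(k)e^{2ikx}\,dk,\qquad
  (T_x\varphi)(s):=\int_0^\infty F(x+s+s')\varphi(s')\,ds' ,
\]
and $F_x:=F(x+\cdot\,)$. The Hankel operator $T_x$ is self-adjoint in
$L^2(\R^+)$, and $\|T_x\|\le\|r\|_\infty$. Taking the supremum over real
$\varphi\in L^2(\R^+)$, put
\begin{gather*}
  D_r(x):=\sup_\varphi\bigl\{2\langle F_x,\varphi\rangle
           -\langle(I+T_x)\varphi,\varphi\rangle\bigr\},\\
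  \ell(r):=\int_\R\frac{D_r(x)-F(x)}{2\cosh^2x}\,dx .
\end{gather*}
Thus $D_r(x)=\langle(I+T_x)^{-1}F_x,F_x\rangle$ whenever $I+T_x$ is invertible.
We can now state the main result.

\begin{theorem}\label{thm.main}
A potential $q\in\cM$ belongs to $\cQ_*$ if and only if $\cS_+(q)\in\cR_*$. The
map $q\mapsto(\cS_+(q),\tau(q))$ is a homeomorphism of $\cQ_*$ onto
\[
  \bigl\{(r,\tau)\in\cR_*\times\R\,:\,
          \ell(r)\le\tau\le\cE(r)-\ell(r^\#)\bigr\},
\]
and the interval of admissible $\tau$ is nonempty for each $r\in\cR_*$. Over the
set of $r\in\cR_*$ with $\ell(r)+\ell(r^\#)=\cE(r)$, the map $\cS_+$ itself is a
homeomorphism. Every other $r\in\cR_*$ comes from a nondegenerate arc of
potentials.
\end{theorem}

The substitution $x\mapsto-x$ gives the corresponding statement for $\cS_-$. If
$t$ vanishes at most to finite order at the origin, the two cases can be told
apart directly from $q$.

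\begin{theorem}\label{thm.crit}
Let $q\in\cQ_*$ and $\limsup_{\kappa\downarrow0}\kappa^{-n}t(i\kappa)>0$ for
some $n\ge0$. Then $q$ is the only element of $\cM$ with reflection coefficient
$\cS_+(q)$ if and only if no nontrivial solution of $-y''+qy=0$ is square
integrable on a half-line.
\end{theorem}

This condition holds on $\cQ$. There $\tau$ is redundant, our map reduces to the
bijections of~\cite{FHMP,HMP}, and their uniqueness statements extend from $\cQ$
to all of $\cM$. For tails $c/x^2$ the threshold for uniqueness is $c=3/4$
(Example~\ref{ex.tails}).

Our uniqueness argument does not need $S\ge0$. Recall that a real $q\in L^1(\R)$
has finitely or infinitely many negative eigenvalues $-\kappa_n^2$, with norming
constants $m_n=\|f_+(\cdot,i\kappa_n)\|_2^{-1}$.

\begin{theorem}\label{thm.L1}
Let real $q,\tilde q\in L^1(\R)$ have the same right reflection coefficient,
negative eigenvalues and norming constants. Then the function
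$x\mapsto\int_x^\infty(q-\tilde q)$ does not change sign. In particular,
$q=\tilde q$ if $\tau(q)=\tau(\tilde q)$.
\end{theorem}

Non-uniqueness caused by zero energy was found by Abraham, DeFacio and
Moses~\cite{ADM}, and Aktosun and Newton~\cite{AN} constructed one-parameter
families of potentials with the same scattering matrix. Uniqueness is known for
reflectionless integrable potentials~\cite{HMM}, and inverse scattering has been
developed for Miura or summable potentials supported on a
half-line~\cite{GRR,Ry}. Rybkin~\cite{Ry} recently asked whether, for
$q\in L^1$, one can attach to the singularity at zero energy a norming constant
that restores uniqueness. By Theorem~\ref{thm.L1}, the number $\tau$ serves this
purpose. The theorem of~\cite{HMP} was refined in another direction, to weighted
subclasses of $\cQ$, in~\cite{HMP2}.

We rely on the $L^2$ theory of the ZS-AKNS system, due to Sylvester and
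Winebrenner~\cite{SW}, Denisov~\cite{Den}, and Bessonov, Denisov and
Gubkin~\cite{BD,BG}. Chen~\cite{Ch} proved that its reflection map on the line
is proper and onto. That map is not injective. This phenomenon was analyzed for
Jacobi matrices by Volberg and Yuditskii~\cite{VY}, whose extremal solutions and
uniqueness criterion are the model for \S\ref{ss.recon}, and for the nonlinear
Fourier series by Tao and Thiele~\cite{TT}, who described the fibers over
rational data.

The proof of Theorem~\ref{thm.main} has two new steps. The first is a
localization principle: for $u\in L^2$ and any $U$, we have
$\widehat u\in\widehat X(U)$ if and only if $r\in\widehat X(U)$ and $|r|<1$ on
$U$ (Theorem~\ref{thm.direct} and Proposition~\ref{pro.local}). It is a local
form of the result of~\cite{FHMP}, which is in turn a continuous analogue of
Baxter's theorem~\cite{Ba}. The second step shows that potentials with the same
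data are totally ordered (Proposition~\ref{pro.order}). Its proof adapts
de~Branges' proof of his ordering theorem~\cite{dB}; see~\cite{Eck} for a use of
that theorem in a related problem with discrete spectrum.

Two limitations should be noted. At $k=0$ our topologies are weaker than those
of~\cite{HMP}, and we do not reprove the continuity statements made there. Also,
in the presence of negative eigenvalues we prove uniqueness only.

The paper is arranged as follows. Section~\ref{sec.riccati} contains the facts
on Riccati representatives that we need, and examples. In
Section~\ref{sec.direct} we define the scattering coefficients and prove the
direct half of the localization principle. In Section~\ref{sec.inverse} we
construct potentials with given data, establish their regularity and uniqueness,
and deduce the three theorems.

\emph{Notation.} We write $\R^\pm$ for the half-lines, $\C^\pm$ for the open
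half-planes, and $\widehat f(k)=\int e^{2ikx}f(x)\,dx$, with
$\|\widehat f\|_{\widehat X}=\|f\|_1+\|f\|_2$. The Sobolev space $H^1(\R)$ is
embedded in $\widehat X$. The Hardy space of $\C^+$ is $H^2_+$, and functions of
bounded type in $\C^+$ are identified with their boundary values. We set
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Riccati
representatives are always real, ``reflection coefficient'' means the right one,
and a tilde marks objects associated with a second potential.

\section{Riccati representatives}\label{sec.riccati}

By~\cite{KPST} (see also~\cite[\S2]{HMP}), if $S\ge0$ then $-y''+qy=0$ has
positive solutions, and their logarithmic derivatives are precisely the
$u\in L^2_{\mathrm{loc}}$ with $q=u'+u^2$. Among the positive solutions are the
extremal ones $y_\pm$, for which $\int_{\R^\pm}y_\pm^{-2}=\infty$. Part~(1) of
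the next lemma is also from~\cite{KPST}.

\begin{lemma}\label{lem.miura}
\textup{(1)} If $q\in\cB$ and $q=u'+u^2$ with $u\in L^2_{\mathrm{loc}}$, then
$\|u\|_2^2=[q]$. Hence $\cM=\{q\in\cB:S\ge0\}$.

\textup{(2)} The Miura map $L^2\to\cM$ is continuous. If $q_n=u_n'+u_n^2\to q$
in $\cM$, then a subsequence of $u_n$ converges in $L^2$ to a representative of
$q$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty$ equal to $1$ near $0$ and put
$\varphi_L=\varphi(\cdot/L)$. As $L\to\infty$, we have $\|\varphi_L'\|_2\to0$
and
\[
  \|u\varphi_L\|_2^2-2\int u\varphi_L\varphi_L'
    =\langle q,\varphi_L^2\rangle\to[q].
\]
This gives (1). Continuity in (2) is clear. Write $q_n=f_n'+g_n$ with $f_n$
convergent in $L^2$ and $g_n$ convergent in $L^1$. By (1), the functions
$u_n-f_n$ are bounded in $L^2$, and their derivatives $g_n-u_n^2$ are bounded in
$L^1$. So a subsequence of $u_n$ converges to some $u$ in $L^2_{\mathrm{loc}}$
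and weakly in $L^2$. Then $q=u'+u^2$ and $\|u\|_2^2=[q]=\lim\|u_n\|_2^2$, so the
convergence is strong.
\end{proof}

\begin{remark}\label{rem.top}
If $\chi$ is a cut-off vanishing near $0$, then $\chi/k\in H^1(\R)$ and
\[
  \chi\,\widehat q/k=-2i\chi\,\widehat u+(\chi/k)\,\widehat{u^2}.
\]
The last term lies in $\widehat X$ and depends continuously on $u\in L^2$.
Therefore $q\in\cQ_*$ if and only if $\widehat u\in\widehat X_*$ for one, and
then for every, representative. If $u_n\to u$ in $L^2$, then $q_n\to q$ in
$\cQ_*$ if and only if $\widehat u_n\to\widehat u$ in $\widehat X_*$.
\end{remark}

We end this section with examples.

\begin{example}
Each $q\in\cQ$ has the form $w'+w^2+\alpha\delta_0$ with
$w\in X$~\cite[\S2]{HMP}. Hence $\cQ\subset\cQ_*$.
\end{example}

\begin{example}
If $q\in L^1(\R)$ and $S\ge0$, then $q\in\cM$ by Lemma~\ref{lem.miura}, and
$(\chi/k)\widehat q\in\widehat X$. Thus $q\in\cQ_*$. This covers, for instance,
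$q=(1+|x|)^{-\beta}$ for all $\beta>1$.
\end{example}

\begin{example}
Let $u=u_1+u_2$, where $u_1\in X$, and $u_2\in L^2$ either has an integrable
derivative or is band-limited. Then $u'+u^2\in\cQ_*$. So the local singularities
allowed in $\cQ$ can be combined with long-range tails.
\end{example}

\section{Direct scattering}\label{sec.direct}

Write $r[u]$ for the reflection coefficient of $u'+u^2$. The aim of this section
is the following result.

\begin{theorem}\label{thm.direct}
Let $U=-U\subset\overline\R$ be open. If $u\in L^2$ and
$\widehat u\in\widehat X(U)$, then $r[u]\in\widehat X(U)$ and $|r[u]|<1$ on $U$.
If $u_n\to u$ in $L^2$ and $\widehat u_n\to\widehat u$ in $\widehat X(U)$, then
$r[u_n]\to r[u]$ in $\widehat X(U)$.
\end{theorem}

We introduce the Jost solutions in \S\ref{ss.jost} and prove the theorem in
\S\ref{ss.reg}.

\subsection{Jost solutions}\label{ss.jost}

If $\psi=(\psi_1,\psi_2)^T$ solves the ZS-AKNS system
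\begin{equation}\label{eq.ZS}
  \psi'=(iz\sigma_3+u\sigma_1)\psi,
\end{equation}
then $y=\psi_1+\psi_2$ solves $-y''+qy=z^2y$ with $q=u'+u^2$, and its
quasi-derivative $y'-uy$ equals $iz(\psi_1-\psi_2)$. We quote the following facts
from~\cite{Den}, \cite[\S2.2]{BD} and~\cite[Theorem~1.1 and \S4]{BG}.

\begin{proposition}\label{pro.known}
For $u\in L^2(\R)$ and $z\in\C^+$, the system \eqref{eq.ZS} has solutions
\[
  \psi_+=e^{izx}(a_+,b_+)^T,\qquad \psi_-=e^{-izx}(b_-,a_-)^T,
\]
analytic in $z$ and real for imaginary $z$, with these properties for each $x$.
\begin{enumerate}
\item The quotients $s_\pm:=b_\pm/a_\pm$ satisfy $|s_\pm|<1$ in $\C^+$, and
$|a_\pm|^2-|b_\pm|^2=1$ a.e.\ on $\R$.
\item Each function $A$ among $a_+$, $a_-$ and
$a:=\det(\psi_+,\psi_-)=a_+a_--b_+b_-$ satisfies
\[
  A(z)=\exp\Bigl(\frac1{\pi i}\int_\R\frac{\log|A(k)|}{k-z}\,dk\Bigr),
\]
and $\frac2\pi\int_\R\log|A|$ equals $\int_x^\infty u^2$, $\int_{-\infty}^xu^2$
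and $\|u\|_2^2$, respectively.
\item The numbers $a_\pm(x,z)$, $b_\pm(x,z)$ and the function
$r:=a^{-1}(b_-\bar a_+-a_-\bar b_+)|_{x=0}\in\cZ$ depend continuously on
$u\in L^2$.
\end{enumerate}
\end{proposition}

Put $t=1/a$ and $\psi_+^*=\sigma_1\overline{\psi_+}$. By (1),
$\det(\psi_+,\psi_+^*)=1$ a.e.\ on $\R$, and there
\begin{equation}\label{eq.jump}
  t\psi_-=\psi_+^*+r\psi_+,\qquad |t|^2+|r|^2=1 .
\end{equation}
By (2), $\cE(r)=\|u\|_2^2$, the functions $t$ and $1/a_\pm$ are bounded by $1$
in $\C^+$, and $|\log a_+(x,z)|\le(2\Im z)^{-1}\int_x^\infty u^2$, with a similar
bound for $a_-$. Thus $a_\pm$, $b_\pm$ are bounded in $x$, and \eqref{eq.ZS}
gives
\begin{equation}\label{eq.b}
  b_+=-\int_x^\infty e^{2iz(y-x)}ua_+\,dy,\qquad
  b_-=\int_{-\infty}^xe^{2iz(x-y)}ua_-\,dy .
\end{equation}
In particular $b_\pm\to0$ as $|x|\to\infty$.

The Jost solutions of the Schr\"odinger equation are
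$f_\pm:=e^{\pm izx}(a_\pm+b_\pm)$. The function $e^{\mp izx}f_\pm$ tends to $1$
at $\pm\infty$ and to $a(z)\neq0$ at $\mp\infty$. Hence $f_\pm$ and $t$ depend
only on $q$. So does $r$, since \eqref{eq.jump} yields \eqref{eq.scat} with
$r_+=r$. From the formula for $r$ we also read off
\begin{equation}\label{eq.sym}
  r[-u]=-r[u],\qquad r[-u(-\,\cdot\,)]=r[u]^\#=r_- .
\end{equation}
Finally, (2) and \eqref{eq.b} show that, at each Lebesgue point $x$ of $u$ and
as $\kappa\to+\infty$,
\begin{equation}\label{eq.asym}
\begin{aligned}
  e^{\kappa x}f_+(x,i\kappa)&=1+\frac{P_q(x)+o(1)}{2\kappa},\\
  e^{-\kappa x}f_-(x,i\kappa)&=1+\frac{[q]-P_q(x)+o(1)}{2\kappa}.
\end{aligned}
\end{equation}

The next estimate is standard (cf.~\cite{TT,Ch}).

\begin{lemma}\label{lem.hardy}
For each $x$, the functions $ta_\pm/(z+i)$ and $tb_\pm/(z+i)$ lie in $H^2_+$,
with norms bounded in terms of $\|u\|_2$. If $r$ is continuous and $|r|<1$ on an
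open set $J\subset\R$, then $a_\pm(x,\cdot+i\varepsilon)$ and
$b_\pm(x,\cdot+i\varepsilon)$ converge in $L^2_{\mathrm{loc}}(J)$ as
$\varepsilon\downarrow0$.
\end{lemma}

\begin{proof}
The functions $ta_\pm$ are outer, $|b_\pm|\le|a_\pm|$, and on the real line
\[
  |ta_\pm|^2=\frac{1-|s_\mp|^2}{|1-s_+s_-|^2}
    \le\Re\frac{1+s_+s_-}{1-s_+s_-}.
\]
The right side is positive and harmonic in $\C^+$. Its integral against
$dk/\pi(1+k^2)$ is therefore at most its value at $i$, which is at most
$2|ta_+a_-|(i)\le2\exp(\|u\|_2^2/2)$. This proves the first claim. The second
follows because the outer function $a$ is bounded near compact subsets of $J$.
\end{proof}

\subsection{Local regularity of the reflection coefficient}\label{ss.reg}

The following notation is used again in \S\ref{ss.local}. Fix $k_0\in U$ and an
even cut-off $\chi$ for $U$ with $0\le\chi\le1$ and $\chi=1$ near $k_0$. Let
$\zeta=(z-k_0)/\delta$ if $k_0$ is finite and $\zeta=1/(\delta z)$ if
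$k_0=\infty$, where $\delta>0$ is so small that $\chi=1$ at all real points with
$|\zeta|\le3$. Put $K=\{k\in\R:|\zeta|\le\frac12\}$.

Let $\cA$ be the Banach algebra of restrictions to $K$ of Fourier transforms of
integrable functions, with the quotient norm. It contains the constants if $k_0$
is finite. Multiplication by $e^{2ikx}$ is an isometry of $\cA$, strongly
continuous in $x$. Multiplying $\zeta^n$ by a cut-off equal to $1$ on $K$ and
supported in $|\zeta|<\frac23$, and estimating the $H^1$-norm, we get
\begin{equation}\label{eq.zeta}
  \|\zeta^n\|_\cA\le C(3/4)^n,\qquad n\ge1 .
\end{equation}
By a partition of unity, $f\in L^2$ belongs to $\widehat X(U)$ if and only if
each $k_0\in U$ has such a neighbourhood $K$ with $f|_K\in\cA$. Convergence in
$\widehat X(U)$ of an $L^2$-convergent sequence is tested in the same way.

\begin{proof}[Proof of Theorem~\ref{thm.direct}]
Write $u=u_1+u_2$ with $\widehat u_1=\chi\widehat u$, so that $u_1\in X$. We
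remove $u_2$ by a transformation of Harris--Lutz type~\cite{HL}. Define
$p(\cdot,z)$ by
\[
  \widehat p(\xi,z)=\frac{\widehat u_2(\xi)}{2i(z-\xi)},
  \qquad\text{so that}\qquad p'+2izp=u_2,
\]
and let $p^*(x,z)=p(x,-z)$. Both are $H^1(\R)$-valued analytic functions in
$|\zeta|<2$, and they vanish at $\zeta=0$ if $k_0=\infty$. Their Taylor
coefficients in $\zeta$ are bounded in $H^1$ by $C\|u\|_2$. By \eqref{eq.zeta},
$p$ and $p^*$, regarded as $\cA$-valued functions of $x$, are square integrable,
continuous and vanish at infinity. They depend linearly and boundedly on $u$ in
$L^2(\R;\cA)\cap L^\infty(\R;\cA)$.

For $k\in K$ set
\[
  \Lambda=\begin{pmatrix}1&p^*\\p&1+pp^*\end{pmatrix},\qquad
  \Pi=\begin{pmatrix}0&1\\1&p+p^*\end{pmatrix}.
\]
Then $\det\Lambda=1$ and $\Lambda'=ik[\sigma_3,\Lambda]+u_2\Pi$. The
substitution $\psi=\Lambda\phi$ turns \eqref{eq.ZS} into
$\phi'=(ik\sigma_3+V)\phi$, where
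\[
  V=\Lambda^{-1}(u\sigma_1\Lambda-u_2\Pi)=:u_1\sigma_1+V_1 .
\]
Each entry of $V_1$ is a linear combination of products of $u$ or $u_2$ with a
nonconstant monomial in $p,p^*$. Hence $V_1\in L^1(\R;\cA)$, with continuous
dependence on $u\in L^2$. Put $W(x)=e^{-ikx\sigma_3}V(x)e^{ikx\sigma_3}$ and
\[
  \Theta=I+\sum_{n\ge1}\int_{x_1>\dots>x_n}W(x_1)\cdots W(x_n)\,dx_1\cdots dx_n.
\]
Expand the products using $V=u_1\sigma_1+V_1$. A term that contains $V_1$ is a
Bochner integral in $\cA$. The nonzero entries of the remaining term are Fourier
transforms of the images of the integrable density $u_1(x_1)\cdots u_1(x_n)$ on
the simplex under the maps $\pm(x_1-x_2+x_3-\cdots)$, so they lie in $\cA$ too.
The $n$th integral has norm at most $C^n(\|u_1\|_1+\|V_1\|_{L^1})^n/n!$. By
multilinearity, the entries of $\Theta-I$ belong to $\cA$ and depend
continuously on $(u_1,u)\in L^1\times L^2$.

Let $Y_L$ be the transfer matrix of \eqref{eq.ZS} from $-L$ to $L$. The second
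column of $e^{-ikL\sigma_3}Y_Le^{-ikL\sigma_3}$ is $(r_L/t_L,1/t_L)^T$, where
$r_L,t_L$ belong to the restriction of $u$ to $[-L,L]$. Since
$\Lambda(\pm L)\to I$, this matrix tends to $\Theta$ at every point of $K$.
Also $r_L\to r[u]$ in $L^2$. Consequently
$|\Theta_{22}|^2=1+|\Theta_{12}|^2$ on $K$, and $r[u]=\Theta_{12}/\Theta_{22}$
a.e.\ on $K$. Wiener's lemma and the continuity of inversion finish the proof.
\end{proof}

\section{The inverse problem}\label{sec.inverse}

The main goal of this section is the following theorem.

\begin{theorem}\label{thm.inverse}
Let $r\in\cR_*$ and $\ell(r)\le\tau\le\cE(r)-\ell(r^\#)$. Exactly one $q\in\cM$
satisfies $\cS_+(q)=r$ and $\tau(q)=\tau$. It belongs to $\cQ_*$ and depends
continuously in $\cQ_*$ on $(r,\tau)$.
\end{theorem}

Existence is proved in \S\ref{ss.recon}, regularity in \S\ref{ss.local}, and
uniqueness in \S\ref{ss.order}. In \S\ref{ss.crit} we prove
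Theorem~\ref{thm.crit}.

\subsection{Reconstruction maps}\label{ss.recon}

Here $r$ may be any element of $\cZ$. The first lemma is due to
Chen~\cite[Lemma~2.2]{Ch}; we include a proof along the same lines.

\begin{lemma}\label{lem.proper}
If $r[u_n]\to r$ in $\cZ$, then a subsequence of $u_n$ converges in $L^2$ to
some $u$ with $r[u]=r$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. As $\|u_n\|_2^2\to\cE(r)$, we may assume
$u_n\to u$ weakly and $r_n\to r$ a.e. By Scheff\'e's lemma, $\log|t_n|$ converges
in $L^1$. So $t_n$ converges, in $\C^+$ and (by Kolmogorov's theorem) a.e.\ on
$\R$, to the outer function $t$ associated with $r$.

By the theorems of Montel and Arzel\`a--Ascoli, $a_{\pm,n}$ and $b_{\pm,n}$
converge locally uniformly in $(x,z)$ to functions $A_\pm$ and $B_\pm$ that are
bounded in $x$. They give solutions of \eqref{eq.ZS} for $u$ that decay at
$\pm\infty$, so $B_\pm=s_\pm A_\pm$, with $s_\pm$ belonging to $u$. Now fix
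$x=0$. By Lemma~\ref{lem.hardy}, $t_na_{\pm,n}/(z+i)$ and $t_nb_{\pm,n}/(z+i)$
converge weakly in $H^2_+$. Thus $A_\pm$ are in the Smirnov class; since
$|A_\pm|\ge1$, they are outer. Multiplying \eqref{eq.jump} by $|t_n|^2$ and
taking weak limits, we find
\[
  tB_-=\bar B_++rA_+,\qquad tA_-=\bar A_++rB_+ .
\]
Together with $t(A_+A_--B_+B_-)=1$, this gives first $|A_+|^2-|B_+|^2=1$ and
then $|A_-|^2-|B_-|^2=1$. Hence $|A_\pm|=|a_\pm|$ on $\R$. Both functions are
outer and positive at $i$, so $A_\pm=a_\pm$ and $B_\pm=b_\pm$. Therefore
$r[u]=r$ and $\|u\|_2^2=\cE(r)=\lim\|u_n\|_2^2$.
\end{proof}

\begin{proposition}\label{pro.range}
Let $r\in\cZ$. Every $q\in\cM$ with $\cS_+(q)=r$ satisfies $P_q\ge D_r-F$ a.e.,
and equality holds for one such potential, namely $(F-D_r)'$. The set of values
of $\tau$ on $\cS_+^{-1}(r)$ is the interval $[\ell(r),\cE(r)-\ell(r^\#)]$.
\end{proposition}

\begin{proof}
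If $u\in C_0^\infty$, then $\|r\|_\infty<1$, and the Marchenko equation
$\Gamma+F_x+T_x\Gamma=0$ has a solution with
$\Gamma(0)=\int_x^\infty q$~\cite{DT}. Evaluating the equation at $0$ gives
\begin{equation}\label{eq.exact}
  P_q+F=D_r .
\end{equation}
Suppose that $u_n\to u$ in $L^2$. Then $r_n\to r$ boundedly and in $L^2$, so
$F_n\to F$ in $L^2$ and $T_{n,x}\to T_x$ strongly. Thus
$D_r\le\liminf D_{r_n}$, and $D_{r_n}\to D_r$ if $\sup_n\|r_n\|_\infty<1$. Along
a subsequence, $P_{q_n}+F_n\to P_q+F$ a.e. It follows that $P_q+F\ge D_r$ for
all $u\in L^2$. Approximating in $X$, we see that \eqref{eq.exact} holds for
$u\in X$.

Now let $r\in\cZ$ and $0<\rho<1$. The function $\rho r$ is a limit in $\cZ$ of
functions $r_n\in\cR_0\cap C_0^\infty$ with $|r_n|\le\rho$, and $r_n=r[u_n]$
with $u_n\in X$ by~\cite{FHMP}. Lemma~\ref{lem.proper} and the preceding
paragraph give $q_\rho\in\cM$ with reflection coefficient $\rho r$ and
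\[
  P_{q_\rho}+\rho F=D_{\rho r}\le\rho D_r;
\]
the inequality holds because $I+\rho T_x\ge\rho(I+T_x)$. Let $\rho\uparrow1$ and
apply Lemma~\ref{lem.proper} again. We obtain $q\in\cS_+^{-1}(r)$ with
$P_q+F\le D_r$, hence with equality.

Thus $\ell(r)$ is the minimum of $\tau$ on $\cS_+^{-1}(r)$. Since
$\tau(q(-\,\cdot\,))=[q]-\tau(q)$ and $[q]=\cE(r)$, formula \eqref{eq.sym} shows
that the maximum is $\cE(r)-\ell(r^\#)$.

Let $\tau$ lie strictly between these values. Approximate representatives of the
two extreme potentials in $L^2$ by $u_n^0,u_n^1\in X$. The segment
$r_n^\theta=(1-\theta)r[u_n^0]+\theta r[u_n^1]$ lies in $\cR_0$, so it comes from
a continuous path in $X$. For large $n$, the potential at some point $\theta_n$
of this path has the value $\tau$. We have $r_n^{\theta_n}\to r$ in $L^2$, and
$\cE(r_n^{\theta_n})\to\cE(r)$ by the convexity of $\cE$ and Fatou's lemma.
Lemma~\ref{lem.proper} now yields $q\in\cS_+^{-1}(r)$ with $\tau(q)=\tau$.
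\end{proof}

\subsection{Local regularity of the potential}\label{ss.local}

Next we prove the converse of Theorem~\ref{thm.direct}. It applies to every $u$
with the given reflection coefficient.

\begin{proposition}\label{pro.local}
If $u\in L^2$, $r[u]\in\widehat X(U)$ and $|r[u]|<1$ on $U$, then
$\widehat u\in\widehat X(U)$. If $u_n$ satisfy the same hypotheses, $u_n\to u$
in $L^2$ and $r[u_n]\to r[u]$ in $\widehat X(U)$, then
$\widehat u_n\to\widehat u$ in $\widehat X(U)$.
\end{proposition}

\begin{proof}
Take $k_0$ and $\chi$ as in \S\ref{ss.reg}, and let $J\subset\R$ be the interior
of the set where $\chi=1$. Since $\chi r\in\cR_0$, there is $\tilde u\in X$ with
$r[\tilde u]=\chi r$. We compare the two systems. For $z\in\C^+$ put
\[
  E(x,z)=(\psi_+,t\psi_-)\,(\tilde\psi_+,\tilde t\tilde\psi_-)^{-1}
   =\begin{pmatrix}a_+&tb_-\\b_+&ta_-\end{pmatrix}
    \begin{pmatrix}\tilde t\tilde a_-&-\tilde t\tilde b_-\\
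                   -\tilde b_+&\tilde a_+\end{pmatrix},
\]
and for $z\in\C^-$ put $E(x,z)=\sigma_1\overline{E(x,\bar z)}\sigma_1$. In both
half-planes $\det E=1$ and
\begin{equation}\label{eq.E}
  E'=iz[\sigma_3,E]+u\sigma_1E-\tilde uE\sigma_1 .
\end{equation}
By \eqref{eq.jump}, the boundary value from $\C^+$ equals
$(\psi_+,\psi_+^*)(\tilde\psi_+,\tilde\psi_+^*)^{-1}$ a.e.\ on $J$. Hence
$E=\sigma_1\bar E\sigma_1$ and $|E_{11}|^2=1+|E_{21}|^2$ there. By
Lemma~\ref{lem.hardy} the boundary values are attained in
$L^1_{\mathrm{loc}}(J)$, so $E(x,\cdot)$ is analytic in
$\Omega=\C^+\cup J\cup\C^-$.

In $\C^+$ we have $|E_{ij}|\le2e^v$, where
$v=\log|a_+a_-\tilde a_+\tilde a_-|\ge0$. The integral of $v$ over any horizontal
line is $\frac\pi2(\|u\|_2^2+\|\tilde u\|_2^2)$. If the disc of radius $\rho$
about $z$ lies in $\Omega$, subharmonicity therefore gives
\[
  \log|E_{ij}(x,z)|\le\log2+(\|u\|_2^2+\|\tilde u\|_2^2)/\rho .
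\]
So $E$ is analytic and bounded, uniformly in $x$, in a complex neighbourhood of
$k_0$; this includes the case $k_0=\infty$. Since $|E_{11}(x,k_0)|\ge1$,
Cauchy's estimates allow us to decrease $\delta$ so that $|E|\le C$ and
$|E_{11}|\ge\frac12$ for all $x$ and $|\zeta|\le2$.

In this disc set $w=E_{21}/E_{11}$. From \eqref{eq.E} and $\det E=1$ we obtain
\begin{equation}\label{eq.w}
  u=w'+2izw+g,\qquad g:=uw^2+\tilde uE_{11}^{-2}.
\end{equation}
Here $w$ is bounded and $\|u-g\|_2\le C$, whence
$\|w(\cdot,z)\|_2\le C/|\Im z|$. For each $L$, the function
$z\mapsto\|w(\cdot,z)\|_{L^2(-L,L)}^{1/2}$ is subharmonic, and it is dominated by
the locally integrable function $C|\Im z|^{-1/2}$. Averaging over small discs
shows that $\|w(\cdot,z)\|_2\le C$ on the whole circle $|\zeta|=1$. Then also
$\|g(\cdot,z)\|_X\le C$ on this circle. Thus the Taylor coefficients in
$w=\sum w_m\zeta^m$ and $g=\sum g_m\zeta^m$ are bounded in $L^2$ and in $X$,
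respectively.

The Fourier transform of \eqref{eq.w} reads
\[
  \widehat u(\xi)=2i(z-\xi)\sum_m\widehat w_m(\xi)\zeta(z)^m
                  +\sum_m\widehat g_m(\xi)\zeta(z)^m .
\]
For a.e.\ $\xi$, both series converge uniformly in $|\zeta|\le\frac34$, and the
identity holds for a countable dense set of $z$. It then holds for all finite $z$
in this disc, and we may take $z=\xi\in K$. This gives
$\widehat u=\sum\widehat g_m\zeta^m$ a.e.\ on $K$. By \eqref{eq.zeta} the series
converges in $\cA$, which proves the first claim.

For a sequence $u_n$ as in the statement, $\tilde u_n\to\tilde u$ in $X$
by~\cite{FHMP}. The number $\delta$ and all the bounds above can be chosen
independent of $n$, and $E^{(n)}\to E$ pointwise for nonreal $z$. For such $z$,
dominated convergence gives $u_nw^{(n)}\to uw$ in $L^2$, while $w^{(n)}$ is
bounded in $L^2$. Hence $u_n(w^{(n)})^2\to uw^2$ in $L^1$, and so $g^{(n)}\to g$
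in $L^1$. Integrating over $|\zeta|=1$, we find that each Taylor coefficient of
$g^{(n)}$ converges in $L^1$. By \eqref{eq.zeta}, $\widehat u_n\to\widehat u$ in
$\cA$.
\end{proof}

\subsection{Uniqueness of the reconstruction}\label{ss.order}

We treat two situations together:
\begin{itemize}
\item[(A)] $q,\tilde q\in\cM$ have the same reflection coefficient $r\in\cR_*$;
\item[(B)] $q,\tilde q\in L^1(\R)$ satisfy the hypotheses of
Theorem~\ref{thm.L1}.
\end{itemize}

\begin{proposition}\label{pro.order}
In either situation, $P_q\ge P_{\tilde q}$ a.e.\ or $P_q\le P_{\tilde q}$ a.e.
\end{proposition}

We first collect what the two situations have in common.

\begin{lemma}\label{lem.common}
In both situations \eqref{eq.scat} and \eqref{eq.asym} hold, $t=\tilde t$, and
$[q]=[\tilde q]$. For $x\ge y$, the function
$h=t\,f_+(x,\cdot)\tilde f_-(y,\cdot)$ has the following properties.
\begin{enumerate}
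\item $h(\cdot+i\varepsilon)\to h$ in $L^1_{\mathrm{loc}}(\R\setminus\{0\})$ as
$\varepsilon\downarrow0$.
\item The area integrals of $\log^+|h|$ over $\Delta\cap\C^+$ are bounded
uniformly over all discs $\Delta$ of radius $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (A) we have $[q]=\cE(r)$, and (1) follows from Lemma~\ref{lem.hardy}. Since
$|h|\le4|a_+(x,\cdot)\tilde a_-(y,\cdot)|$, (2) follows from
Proposition~\ref{pro.known}.

In (B), the Volterra equations show that $f_\pm$ and $a=1/t$ are continuous in
$\overline{\C^+}\setminus\{0\}$, that \eqref{eq.scat} and \eqref{eq.asym} hold,
and that $|a|$ and $|e^{\mp izx}f_\pm|$ are at most $e^{C/|z|}$. Moreover
$|t|^2=1-|r|^2>0$ on $\R\setminus\{0\}$, $a\to1$ at infinity, and
$a(i\kappa)=1+([q]+o(1))/2\kappa$. The zeros of $a$ are the points $i\kappa_n$,
and they are simple (see, e.g.,~\cite[\S2]{HMM}). This gives (1).

For compactly supported $q$, the maximum principle yields
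$|t(z)|\le\prod_n|z+i\kappa_n|/|z-i\kappa_n|$. With the inequality
$\sum\kappa_n\le\frac12\|q\|_1$ of~\cite{HLT}, we get
\[
  \int_\R\log^+|t(k+i\varepsilon)|\,dk\le2\pi\sum_n\kappa_n\le\pi\|q\|_1,
  \qquad\varepsilon>0 .
\]
By truncation and Fatou's lemma, the bound by $\pi\|q\|_1$ holds for all real
$q\in L^1$. This gives (2).

The trace formula $[q]=\cE(r)-4\sum\kappa_n$ holds for all real
$q\in L^1$~\cite{HM}, so $[q]=[\tilde q]$. Finally, $\log|a/\tilde a|$ extends by
odd reflection to a harmonic function in $\C\setminus\{0\}$. It vanishes at
infinity and is area integrable near $0$, so it equals $c\Im(1/z)$. The
asymptotics of $a(i\kappa)$ force $c=0$, and thus $a=\tilde a$.
\end{proof}

From now on $\lambda=z^2$ and $\mu=-1/\lambda$. The resolvent kernel of $S$ is
symmetric, and $G(x,y)=\frac{it}{2z}f_+(x,z)f_-(y,z)$ for $x\ge y$. We compare it
with the mixed kernels
\[
  g_1(x,y)=\frac{it}{2z}f_+(x,z)\tilde f_-(y,z),\qquad
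  g_2(x,y)=\frac{it}{2z}f_-(x,z)\tilde f_+(y,z).
\]
Let $\nu$ be Lebesgue measure on $\R^+$ plus unit masses at the points
$i\kappa_n$ (there are none in situation (A)). Put
\[
  \be(x,k)=\frac{t(k)}{\sqrt{2\pi}}\bigl(f_+(x,k),f_-(x,k)\bigr)
  \quad(k>0),\qquad \be(x,i\kappa_n)=m_nf_+(x,i\kappa_n).
\]
Eliminating $f_-$ and $\tilde f_-$ by \eqref{eq.scat} and using
$|t|^2=1-|r|^2$, we find that for a.e.\ $k>0$
\begin{equation}\label{eq.density}
  \Re\bigl(tf_+(x)\tilde f_-(y)\bigr)=\Re\bigl(tf_-(x)\tilde f_+(y)\bigr)
    =\pi\langle\be(x,k),\tilde\be(y,k)\rangle_{\C^2}.
\end{equation}
Let $e_0$ be a real normalized eigenfunction of $S$ for the eigenvalue $0$, which
is necessarily simple, and let $e_0=0$ if there is none. The spectral theorem and
Stieltjes inversion, with Lemma~\ref{lem.common}(1) and \eqref{eq.density} for
$\tilde q=q$, give
\begin{equation}\label{eq.G}
  G(x,y)=\int\frac{\langle\be(x,k),\be(y,k)\rangle}{k^2-\lambda}\,d\nu(k)
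           +\mu\,e_0(x)e_0(y).
\end{equation}
Here $\int|\be(x,k)|^2(1+|k|^2)^{-1}d\nu<\infty$, because point evaluation is
bounded on the form domain $H^1(\R)$. We may therefore define
\[
  N(x,y)=\int\frac{\langle\be(x,k),\tilde\be(y,k)\rangle}{k^2-\lambda}\,d\nu(k).
\]
For fixed $x,y$ we have
\begin{equation}\label{eq.bound}
  |G|+|N|\le C\,\frac{1+|\lambda|}{|\Im\lambda|},
\end{equation}
and, by dominated convergence,
\begin{equation}\label{eq.atom}
  G/\mu\to e_0(x)e_0(y),\qquad N/\mu\to0\qquad\text{as }\mu\to\pm i\infty .
\end{equation}

\begin{lemma}\label{lem.entire}
The functions $\phi_1:=g_1-N$ for $x\ge y$ and $\phi_2:=g_2-N$ for $x\le y$ are
real entire functions of $\mu$ of zero exponential type, and they vanish at
$\mu=0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\phi_1$. At $z=i\kappa_n$ we have $f_-=c_nf_+$.
Comparing the residues of the two expressions for $G$, we see that $c_n$ is
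determined by $t$ and $m_n$. So $\tilde c_n=c_n$, and $g_1$ has the same
principal part at $i\kappa_n$ as $N$. Thus $\phi_1$ is analytic for $z\in\C^+$.

With $h$ as in Lemma~\ref{lem.common}, $-2iz\phi_1=h+2izN$. By
\eqref{eq.density}, the integral over $\R^+$ contributes to $\Re(2izN)$ minus
the Poisson integral of the even function $\Re h|_\R$. The point masses
contribute to $2izN$ a function that is analytic near $\R\setminus\{0\}$ and
imaginary on it. Hence $\Re(-2iz\phi_1)$ tends to zero in
$L^1_{\mathrm{loc}}(\R\setminus\{0\})$ as $\Im z\downarrow0$. By the reflection
principle, $\phi_1$ extends analytically to $z\in\C\setminus\{0\}$ and is real on
the real axis. It is also real on the imaginary axis, so it is even in $z$.

By Lemma~\ref{lem.common}(2) and \eqref{eq.bound}, the area integral of
$\log^+|\phi_1|$ over the unit disc about any point $z$ is $O(\log(2+|z|))$. By
subharmonicity, $\phi_1$ has at most a pole at $z=\infty$. Since it tends to zero
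along the imaginary axis, it vanishes there. Finally, averaging over the disc of
radius $|z|$ about $z$ gives
\begin{equation}\label{eq.mean}
  \pi|z|^2\log^+|\phi_1(z)|\le\iint_{|z'|<2|z|}\log^+|\phi_1(z')| .
\end{equation}
The right side tends to zero with $z$, so $\log^+|\phi_1|=o(|\mu|)$.
\end{proof}

We shall use the following lemma of de~Branges~\cite[Lemma~8]{dB} (see
also~\cite{Ro}): \emph{if $\Phi_1,\Phi_2$ are entire functions of zero
exponential type and $\min(|\Phi_1(\mu)|,|\Phi_2(\mu)|)\le C/|\Im\mu|$ for all
nonreal $\mu$, then one of them vanishes identically.}

\begin{proof}[Proof of Proposition~\ref{pro.order}]
On the diagonal we write $g_j(x)$ for $g_j(x,x)$, and likewise for the other
kernels. Put $\omega=e_0\tilde e_0$. We claim that there are $j\in\{1,2\}$ and
$\gamma\in[-1,1]$ such that
\begin{equation}\label{eq.claim}
  \phi_j(x)=\gamma\,\omega(x)\,\mu\qquad\text{for all $x$ and $\mu$}.
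\end{equation}
For any $x,x'$ we can regroup the factors as follows:
\begin{equation}\label{eq.prod}
  g_1(x)g_2(x')=\Bigl(\frac{it}{2z}f_+(x)f_-(x')\Bigr)
                \Bigl(\frac{it}{2z}\tilde f_+(x')\tilde f_-(x)\Bigr).
\end{equation}
The first factor equals $G(x,x')$ if $x\ge x'$. Otherwise it differs from
$G(x,x')$ by the solution with Cauchy data $(0,-1)$ at $x'$, which is entire in
$\lambda$. The second factor is related to $\tilde G(x,x')$ in the same way. By
\eqref{eq.bound}, one of $|g_1(x)|$ and $|g_2(x')|$ is at most $C/|\Im\lambda|$
at each $\lambda$ with $|\lambda|\le1$. Hence
\[
  \min\bigl(|\phi_1(x)|,|\phi_2(x')|\bigr)\le\frac{C}{|\Im\lambda|}
    =\frac{C|\mu|^2}{|\Im\mu|},\qquad|\mu|\ge1 .
\]
Write $\phi_j(x)=d_j(x)\mu+\mu^2\Phi_j(x)$, with $d_j(x)$ real and $\Phi_j(x)$
entire in $\mu$. Then de~Branges' lemma applies to $\Phi_1(x)$ and $\Phi_2(x')$.
Since $x$ and $x'$ are arbitrary, one of $\Phi_1$, $\Phi_2$ vanishes for all $x$
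and $\mu$. Interchanging $q$ and $\tilde q$ if necessary, we assume that it is
$\Phi_2$.

If $d_2\equiv0$, then \eqref{eq.claim} holds with $\gamma=0$. Otherwise, by
\eqref{eq.atom} and \eqref{eq.prod},
\[
  g_2(x')/\mu\to d_2(x'),\qquad g_1(x)g_2(x')/\mu^2\to\omega(x)\omega(x')
\]
as $\mu\to\pm i\infty$. Choosing $x'$ with $d_2(x')\ne0$, we see that
$\phi_1(x)/\mu$ is bounded on the imaginary axis. Being of zero type, it is
constant. So $\Phi_1$ vanishes as well, and
$d_1(x)d_2(x')=\omega(x)\omega(x')$ for all $x,x'$. Thus $d_1=\gamma_1\omega$ for
a real constant $\gamma_1$. Either $|\gamma_1|\le1$ can be chosen, or
$|\gamma_1|>1$ and $d_2=\omega/\gamma_1$. This proves \eqref{eq.claim}.

Now take $z=i\kappa$ with $\kappa$ large. By \eqref{eq.G} and \eqref{eq.claim},
\begin{align*}
  G(x)+\tilde G(x)-2g_j(x)
  &=\int\frac{|\be(x,k)-\tilde\be(x,k)|^2}{k^2+\kappa^2}\,d\nu(k)\\
  &\quad+\frac{e_0(x)^2+\tilde e_0(x)^2-2\gamma e_0(x)\tilde e_0(x)}{\kappa^2}
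  \ \ge\ 0 .
\end{align*}
On the other hand, \eqref{eq.asym} and $[q]=[\tilde q]$ give, for a.e.\ $x$ and
both values of $j$,
\begin{equation}\label{eq.diff}
  G(x)+\tilde G(x)-2g_j(x)
   =(-1)^j\,\frac{P_q(x)-P_{\tilde q}(x)+o(1)}{2\kappa^2}.
\end{equation}
The index $j$ in \eqref{eq.claim} does not depend on $x$, so the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.L1}, \ref{thm.inverse}
and~\ref{thm.main}]
If $\tau(q)=\tau(\tilde q)$ in situation (A) or (B), then
Proposition~\ref{pro.order} gives $P_q=P_{\tilde q}$, and so $q=\tilde q$. This
proves Theorem~\ref{thm.L1} and the uniqueness in Theorem~\ref{thm.inverse}.
Existence is Proposition~\ref{pro.range}, and $q\in\cQ_*$ by
Proposition~\ref{pro.local} and Remark~\ref{rem.top}.

Let $(r_n,\tau_n)\to(r,\tau)$, and let $u_n$ represent the corresponding
potentials $q_n$. By Lemma~\ref{lem.proper}, every subsequence of $u_n$ has a
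further subsequence converging in $L^2$. The limit represents a potential with
data $(r,\tau)$, which must be $q$. By Proposition~\ref{pro.local} and
Remark~\ref{rem.top}, $q_n\to q$ in $\cQ_*$. Theorem~\ref{thm.inverse} is
proved. If the interval for $r$ is a single point, this argument needs only
$r_n\to r$.

Conversely, Theorem~\ref{thm.direct} and Remark~\ref{rem.top} show that $\cS_+$
maps $\cQ_*$ into $\cR_*$, and Proposition~\ref{pro.range} places $\tau(q)$ in
the stated interval. If $q_n\to q$ in $\cQ_*$, then by Lemma~\ref{lem.miura}
every subsequence has a further one whose representatives converge in $L^2$.
Along it, $r_n\to r$ in $\cR_*$ by Proposition~\ref{pro.known} and
Theorem~\ref{thm.direct}. Since $\tau$ is continuous on $\cB$,
Theorem~\ref{thm.main} follows.
\end{proof}

\subsection{When the reflection coefficient suffices}\label{ss.crit}

\begin{proof}[Proof of Theorem~\ref{thm.crit}]
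Suppose first that a nontrivial zero-energy solution is square integrable on a
half-line. By \eqref{eq.sym} we may assume that this is $\R^+$. Every solution
has the form $y_+(c_1+c_2\int_0^xy_+^{-2})$, so $y_+\in L^2(\R^+)$. We apply the
classical double commutation~\cite{De}. For $c>0$ put
\[
  u=\frac{y_+'}{y_+},\qquad
  \tilde u=u+\frac{c\,y_+^2}{1+c\int_x^\infty y_+^2}.
\]
Then $-u$ and $-\tilde u$ are the logarithmic derivatives of $1/y_+$ and
$(1+c\int_x^\infty y_+^2)/y_+$, which are positive zero-energy solutions for the
potential $-u'+u^2$. Hence $\tilde u\in L^2$ by Lemma~\ref{lem.miura}, and
$r[-\tilde u]=r[-u]$. By \eqref{eq.sym}, $\tilde q=\tilde u'+\tilde u^2$ has the
same reflection coefficient as $q$, while $\tilde q-q=2(\tilde u-u)'\ne0$.

Conversely, let $\tilde q\ne q$ in $\cM$ have the same reflection coefficient. By
\eqref{eq.diff} there is a point $y$ at which $\phi_1(y,y)$ and $\phi_2(y,y)$ are
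different functions of $\mu$. We assume $\phi_1(y,y)\not\equiv0$ and construct a
solution in $L^2(y,\infty)$. In the other case, the same argument applied to
$\phi_2$ gives one in $L^2(-\infty,y)$.

For $x\ge y$ we have $|g_1|\le2e^v/|z|$, where
$v=\log|a_+(x,\cdot)\tilde a_-(y,\cdot)|$ is nonnegative and harmonic in $\C^+$.
Lemma~\ref{lem.hardy} gives $|ta_\pm|(i\kappa)\le C\kappa^{-1/2}$ for
$\kappa<1$. Hence $v(i\kappa)\le C+(2n+1)\log(1/\kappa)$ along a sequence
$\kappa\to0$. For $0<s<\kappa$, the Poisson formula and Harnack's inequality give
\[
  \int_{-\kappa}^{\kappa}v(k+is)\,dk\le2\pi\kappa\,v(is+i\kappa)
     \le4\pi\kappa\,v(i\kappa).
\]
Insert this and \eqref{eq.bound} into \eqref{eq.mean}. On the circles
$|z|=\kappa/2$ we get $|\phi_1|\le C\kappa^{-n'}$, with $n'$ depending only on
$n$. Therefore
\[
  \phi_1(x,y)=\sum_{j=1}^dc_j(x)\mu^j,\qquad x\ge y,
\]
where $d\ge1$ is independent of $x$ and $c_d\not\equiv0$.

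By \eqref{eq.G} and the continuity of $G$, the map $x\mapsto\be(x,\cdot)$ is
continuous into $L^2(dk/(1+k^2))$, so $N(\cdot,y)$ is continuous. For compactly
supported $\varphi\in L^2$ put $\Psi\varphi(k)=\int\varphi(x)\be(x,k)\,dx$. Then
$\|\Psi\varphi\|_{L^2(\R^+)}\le\|\varphi\|_2$ by \eqref{eq.G}, and
\begin{equation}\label{eq.test}
  \int N(x,y)\varphi(x)\,dx
   =\int_0^\infty\frac{\langle\Psi\varphi(k),\tilde\be(y,k)\rangle}
                      {k^2-\lambda}\,dk .
\end{equation}
Thus $N(\cdot,y)\in L^2(\R)$ for $z\in\C^+$. Since $g_1(\cdot,y)$ decays
exponentially at $+\infty$, interpolation in $\mu$ shows that every $c_j$ is
continuous and belongs to $L^2(y,\infty)$.

Finally, let $\varphi$ in the domain of $S$ have compact support in
$(y,\infty)$. Then $\Psi S\varphi=k^2\Psi\varphi$ and
$\int g_1\,(S-\lambda)\varphi\,dx=0$. By \eqref{eq.test}, the integral
$\int\phi_1\,(S+\mu^{-1})\varphi\,dx$ does not depend on $\mu$. Its coefficient
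of $\mu^d$ is $\int c_d\,S\varphi\,dx$, which must vanish. So $c_d$ is a
nontrivial square integrable zero-energy solution on $(y,\infty)$.
\end{proof}

\begin{example}
For $q\in\cQ$ the function $z/t(z)$ is bounded near $0$, and $y_\pm$ has a
nonzero limit at $\pm\infty$~\cite[\S3]{HMP}. By Theorem~\ref{thm.crit}, the
preimages of $\cR_0$ and $\cR_{>0}$ in the whole of $\cM$ are $\cQ_0$ and
$\cQ_{>0}$.
\end{example}

\begin{example}\label{ex.tails}
Let $q\in L^1(\R)$, $S\ge0$, and $q=O(x^{-2})$ at infinity. The Volterra
equations give
\[
  |e^{\pm\kappa x}f_\pm(x,i\kappa)|
   \le\exp\int_{\R^\pm}\min(|s|,\kappa^{-1})\,|q(s)|\,ds\le C\kappa^{-C}
\]
for $\pm x\ge0$ and $\kappa<1$, and similar bounds for the derivatives. So
$1/t(i\kappa)$ grows at most like a power of $1/\kappa$, and
Theorem~\ref{thm.crit} applies. Suppose that $q=c_\pm x^{-2}$ near $\pm\infty$;
such a potential is outside $\cQ$ unless $c_+=c_-=0$. Near $\pm\infty$, $y_\pm$
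is a multiple of $|x|^{-\beta_\pm}$, where $\beta_\pm(\beta_\pm+1)=c_\pm$ and
$\beta_\pm\ge-\frac12$. Hence the reflection coefficient determines $q$ in $\cM$
if and only if $\max(c_+,c_-)\le\frac34$.
\end{example}

\end{document}
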